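# Perfect sequence covering arrays with $v^{t-1+o(1)}$ rows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(v,t)$ be the least multiplicity of a perfect sequence covering array of strength $t$ on $v$ symbols. We prove that $g(v,t)\le v^{t-1}(\ln v)^{C_t}$ for every fixed $t$, and that every multiplicity above this bound occurs. This lowers the best known exponent for every $t\ge5$. We also show that $g(v,3)=O(v\log v)$, and we improve several numerical bounds of Gentle and Wanless.

## 1. Introduction

A $\mathrm{PSCA}(v,t,\lambda)$ is a multiset of $t!\lambda$ permutations of $v$ symbols in which every sequence of $t$ distinct symbols occurs as a subsequence exactly $\lambda$ times. The least possible $\lambda$ is $g(v,t)$. Deleting symbols from a PSCA gives another PSCA. As Iurlano [6] observed, PSCAs are the same objects as $t$-rankwise independent families of permutations.

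**Previous results.** Gentle and Wanless [4] proved $g(6,3)=g(7,3)=g(7,4)=2$ and $g(8,3)=3$; see also Na, Jedwab and Li [9]. They also tabulated upper bounds for $v\le32$ and $t\le6$. For fixed $t$ and large $v$, the best bounds known to me are as follows.

- Kuperberg, Lovett and Peled [7] proved a result implying $g(v,t)\le(cv)^{ct}$ for an unspecified constant $c$. Harvey and Sahami [5] gave an explicit construction of size $(Cv)^{35t}$.
- Gentle [3] proved $g(v,t)=O(v^{t(t-2)})$ for $t\ge4$.
- Tarui, Itoh and Takei [10] obtained $g(v,3)=O(v\log^2v)$ and $g(v,4)=O(v^3\log^6v)$; see [6]. Yuster [12] obtained $g(v,3)=O(v\log v)$ along the sparse sequence $v=3^{2^k}$.
- The lower bound is $g(v,t)=\Omega(v^{\lfloor t/2\rfloor})$; see Bargachev [1] and also [12].

**New results.**

**Theorem 1.** *For every $t\ge3$ there is a constant $C_t$ such that a $\mathrm{PSCA}(v,t,\lambda)$ exists for all $v\ge t$ and all integers $\lambda\ge v^{t-1}(\ln v)^{C_t}$.*

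This improves the exponent for every $t\ge5$ and brings it within a factor $2$ of the lower bound. The journal abstract of [3] quotes the bound of [7] as $O(v^t)$; Theorem 1 is stronger than that statement too. For $t=3,4$ it does not improve the known exponents, and the true order of $g(v,t)$ remains open.

**Theorem 2.** *We have $g(v,3)=O(v\log v)$. Moreover, the following upper bounds on $g(v,t)$ hold.*

| $t$ | range | new bound | bounds in [4] that it improves |
|---|---|---|---|
| 3 | $v\le16$ | 10 | 16 ($v=15,16$) |
| 3 | $v\le25$ | 24 | 96 ($20\le v\le25$) |
| 3 | $v\le49$ | 32 | 96 ($26\le v\le32$) |
| 4 | $v\le16$ | 140 | 234 ($v=13$), 5040 ($14\le v\le16$) |
| 4 | $v\le32$ | 8680 | 18 480, 425 040, 10 200 960 ($v=22,23,24$) |
| 5 | $v\le24$ | 212 520 | 2 040 192 ($v=24$) |

**Method.** We add symbols one at a time. Each new symbol imposes only $O(v^{t-1})$ linear conditions. We satisfy them exactly by setting switches of decreasing strength that were planted in a random array. Different symbols reuse the same rows. A dyadic ordering ensures that this reuse never disturbs a condition already satisfied, and a matrix martingale bound (Lemma 3) controls its effect on the other conditions.

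The planted switches follow the philosophy of iterative absorption in design theory, and resemble the cube-shaped trades of Graver–Jurkat and Wilson. We also use the Hoeffding decomposition and randomized rounding. Sections 2–5 prove Theorem 1, and Section 6 proves Theorem 2.

## 2. Preliminaries

Fix $t\ge3$. Let $n$ be a power of $2$, let $[n]=\{0,\dots,n-1\}$, and put
$$
\ell=\ln n,\quad r=\lceil\ell^2\rceil,\quad \beta=\ell^{2t+1},\quad \delta=\ell^{-2t},\quad w_0=\lceil\ell^{2t+4}\rceil,\quad L=\lceil\ell^{\gamma}\rceil .
$$
Here $\gamma\ge2t+4$ is sufficiently large in terms of $t$, and $n$ is sufficiently large in terms of $t$ and $\gamma$. In particular $w_0\le L\le n$.

Positive constants $c,C$, and those in $O(\cdot)$, depend only on $t$ and **not on $\gamma$**. We write $x\lesssim y$ for $x\le\ell^Cy$. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $n^{-\omega(1)}$. All such bounds are uniform, so we may intersect polynomially many of these events. Euclidean norms are written $|\cdot|$ and operator norms $\|\cdot\|$.

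### 2.1 Concentration

For independent centred real variables with $|Z_j|\le b_j$, the moment forms of the Hoeffding and Bernstein inequalities are
$$
\Big\|\sum Z_j\Big\|_{L^r}\le C\Big(r\sum b_j^2\Big)^{1/2},\qquad
\Big\|\sum Z_j\Big\|_{L^r}\le C\Big(r\sum \mathbb EZ_j^2\Big)^{1/2}+Cr\max b_j .
$$

We also use the matrix Freedman inequality [11]. Consider a martingale of symmetric $d\times d$ matrices starting at $0$. If its increments have norm at most $R$ and its predictable quadratic variation has norm at most $\sigma^2$, then its final norm exceeds $x$ with probability at most $2d\exp(-x^2/(2\sigma^2+2Rx/3))$.

Let $Z_i$ be adapted positive semidefinite matrices of order at most $n^C$, with $\|Z_i\|\le R$ and $\|\sum\mathbb E_{i-1}Z_i\|\le\mu$. Since $Z_i^2\preceq RZ_i$, we may take $\sigma^2=R\mu$. Hence w.o.p.
$$
\Big\|\sum(Z_i-\mathbb E_{i-1}Z_i)\Big\|\le\ell\sqrt{R\mu}+\ell^2R,
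\qquad\text{and so}\qquad
\Big\|\sum Z_i\Big\|\le2\mu+2\ell^2R. \tag{1}
$$

**Lemma 3.** *Let $0\le k<t$, let $|P|\le n^C$, and let $(\mathcal H_a)$ be a filtration. For $a\in[n]$ let $s_a=(s_{j,a})_{j\in P}\in[-1,1]^P$ be $\mathcal H_{a+1}$-measurable, with $\mathbb E[s_as_a^\top\mid\mathcal H_a]\preceq KI$. For $U\subseteq[n]$ with $|U|\le k$, let $Q_U$ be a fixed matrix with columns $Q_{U,j}$, $j\in P$, and let $\Sigma_U=\operatorname{diag}(\prod_{a\in U}s_{j,a})_{j\in P}$. Suppose that $\|Q_U\|^2\le\rho$ for all $U$, and $\sum_U|Q_{U,j}|^2\le d$ for all $j$. Then w.o.p.*
$$
\Big\|\sum_U\Sigma_UQ_U^\top Q_U\Sigma_U\Big\|\le C\ell^{2k}(\rho+Kd).
$$

*Proof.* We use induction on $k$, the case $k=0$ being trivial. The sum equals $Q_\emptyset^\top Q_\emptyset+\sum_a\Sigma_{\{a\}}W_a\Sigma_{\{a\}}$, where
$$
W_a=\sum_{\max U=a}\Sigma_{U\setminus a}Q_U^\top Q_U\Sigma_{U\setminus a}
$$
is positive semidefinite and $\mathcal H_a$-measurable. By induction, w.o.p. every $\|W_a\|$ is at most $R=C\ell^{2k-2}(\rho+Kd)$.

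Put $Z_a=\Sigma_{\{a\}}W_a\Sigma_{\{a\}}\mathbf 1[\|W_a\|\le R]$. The Schur product theorem gives
$$
\mathbb E[Z_a\mid\mathcal H_a]\preceq\mathbb E[s_as_a^\top\mid\mathcal H_a]\circ W_a\preceq K\operatorname{diag}(W_a).
$$
Also $\sum_a\operatorname{diag}(W_a)\preceq dI$. Apply (1) with $\mu=Kd$. ∎

### 2.2 Coordinates

A point $x\in[0,1]^n$ with distinct entries orders $[n]$. Throughout, $S$ and $T$ denote nonempty subsets of $[n]$ of size at most $t$. Let $f_T(x)$ be the vector, indexed by the orderings of $T$, that indicates the ordering induced by $x$.

By the Hoeffding decomposition, each entry of $f_T$ is its mean $1/|T|!$ plus a sum of bounded components indexed by the sets $S\subseteq T$. The $S$-component depends only on $x_S$ and integrates to zero in each variable of $S$.

For each $S$, take an orthonormal basis of the span of all $S$-components, over all $T\supseteq S$ and all orderings of $T$. Write this basis as a vector-valued function $\psi_S$. Up to relabelling, the span depends only on $|S|$ and $t$, and we use the same basis for all sets of a given size. Thus $\psi_S$ has at most $C$ entries, $|\psi_S|\le C$, and almost everywhere
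$$
f_T-\frac{\mathbf 1}{|T|!}=\sum_{S\subseteq T}A_{T,S}\,\psi_S ,
$$
where the matrices $A_{T,S}$ come from a finite set depending only on $t$.

For an array with rows $x^1,\dots,x^N$ define
$$
\Delta_T=\sum_i\psi_T(x^i),\qquad
e_T=\sum_if_T(x^i)-\frac{N\mathbf 1}{|T|!}=\sum_{S\subseteq T}A_{T,S}\Delta_S. \tag{2}
$$
The array gives a PSCA if every $e_T$ vanishes.

Given numbers $(u_a^0,u_a^1)_{a\in T}$ and $\eta\in\{0,1\}^T$, write $u^\eta=(u_a^{\eta_a})_{a\in T}$, and let $|\eta|$ be the number of ones in $\eta$. Say that $u$ has *pattern* $\sigma$ if:

- the $u_a^0$ lie in $(0,\frac12)$ and induce the ordering $\sigma$;
- the $u_a^1$ lie in $(\frac12,1)$ and increase with $a$.

In that case the vector
$$
\kappa_\sigma=\sum_\eta(-1)^{|\eta|}f_T(u^\eta)=A_{T,T}\sum_\eta(-1)^{|\eta|}\psi_T(u^\eta) \tag{3}
$$
depends only on $\sigma$. The second equality holds because the alternating sum annihilates every function that omits a variable.

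**Lemma 4.** *Suppose $e_S=0$ for all $S\subsetneq T$. Then $e_T=\sum_\sigma e_T(\sigma)\kappa_\sigma$. Moreover $e_T=A_{T,T}(\Delta_T-\tau_T)$, where*
$$
\tau_T=-A_{T,T}^{+}\sum_{S\subsetneq T}A_{T,S}\Delta_S
$$
*and $^+$ denotes the pseudoinverse.*

*Proof.* For $\eta\ne0$, the term $f_T(u^\eta)$ in (3) depends only on the restriction of $\sigma$ to the proper subset $\{a:\eta_a=0\}$. The marginal of $e_T$ on $S\subsetneq T$ is $e_S=0$, and the entries of $e_T$ sum to zero. So only $\eta=0$ contributes to $\sum_\sigma e_T(\sigma)\kappa_\sigma$, and it contributes $e_T$.

By (3), $e_T$ therefore lies in the image of $A_{T,T}$. By (2), so does $\sum_{S\subsetneq T}A_{T,S}\Delta_S$. The second assertion follows. ∎

## 3. The random array

### 3.1 Packets

A *packet* of dimension $m\le t-1$ has $2^m$ rows, indexed by $\omega\in\{0,1\}^m$. In a packet, each column $a\in[n]$ has two independent uniform values $u_a^0,u_a^1\in[0,1]$, a *type* in $\{0,1,\dots,m,\text{active}\}$, and a *sign* $s_a\in\{\pm1\}$. Its entry in row $\omega$ is
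$$
x_a^\omega=
\begin{cases}
u_a^0&\text{for type }0,\\
u_a^{\omega_i}&\text{for type }i\in\{1,\dots,m\},\\
u_a^0&\text{if active and }s_a=(-1)^{|\omega|},\\
u_a^1&\text{if active and }s_a=-(-1)^{|\omega|}.
\end{cases}
$$
The types and values are called the *data*. They are all mutually independent, across packets and columns. The signs will be chosen by a procedure.

The contribution of packet $j$ to $\Delta_T$ has a multilinear expansion
$$
\sum_{U\subseteq T}q_{j,T,U}\prod_{a\in U}s_{j,a},
$$
where $U$ may be empty. Set $q_{j,T,U}=0$ if $U\not\subseteq T$. Undecided signs are given the value $0$, which amounts to averaging over them. Equation (2) and Lemma 4 remain valid under this averaging.

The coefficient $q_{j,T,U}$ vanishes unless every column of $U$ is active. It has the form $\sum_\eta\alpha_\eta\psi_T(u^\eta)$, with bounded $\alpha_\eta$ determined by $T$, $U$ and the types. The entries of the vectors $\psi_T(u^\eta)$, over all $T$ and $\eta$, are orthonormal. Indeed, for distinct pairs $(T,\eta)$ some value occurs in exactly one factor, and we integrate over that value. This gives:

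**(O)** For fixed $j$ and $U$, the vector $(q_{j,T,U})_T$ has a diagonal second-moment matrix. Its diagonal entries are $\mathbb E\sum_\eta\alpha_\eta^2\le C\Pr[\text{all of }U\text{ is active}]$.

Let $\mathcal T_z=\{T:\max T=z\}$. Given the signs in the columns before $z$, packet $j$ contributes $X_j+s_{j,z}Y_j$ to $(\Delta_T)_{T\in\mathcal T_z}$. We suppress $z$ from the notation $X_j,Y_j$. Averaging $X_j$ over the two values in column $z$ gives zero. If $z$ is not active then $Y_j=0$. Otherwise
$$
Y_{j,T}=\frac12\sum_\omega(-1)^{|\omega|}\Big[\psi_T(x^\omega_{T\setminus z},u_z^0)-\psi_T(x^\omega_{T\setminus z},u_z^1)\Big]. \tag{4}
$$
Hence, for all values of the earlier signs:

**(V)** If $m\ge1$, then $Y_{j,T}=0$ unless $T\setminus z$ contains an active column or contains a column of each of the types $1,\dots,m$.

### 3.2 Stages

Let $B$ range over the dyadic intervals of $[n]$ of size at least $2$, with left half $B^-$ and right half $B^+$. Put
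$$
D_B=|B|n^{t-2},\qquad M_B=LD_B,\qquad D=n^{t-1},\qquad M=LD .
$$
For $z\in B$, let $\mathcal T_z(B)$ consist of those $T\in\mathcal T_z$ for which $T\setminus z$ meets $B$. Then $|\mathcal T_z(B)|\le CD_B$ and $|\mathcal T_z|\le CD$.

A *stage* is a pair $(B,m)$ with $1\le m\le t-1$, or the special pair $([n],0)$. For $m\ge1$ and $z\in B^+$, the *class* of stage $(B,m)$ at column $z$ is
$$
\{T\in\mathcal T_z:\ |T|=m+1,\ \max(T\setminus z)\in B^-\}.
$$
The class of $([n],0)$ at any column $z$ is $\{\{z\}\}$. The classes at column $z$ partition $\mathcal T_z$.

### 3.3 Pools

Packets are arranged in *pools*. Each pool is attached to an interval $B$. It is *used at* column $z$ if $z$ can be active in it, and it then has a *target* contained in $\mathcal T_z$. Columns not assigned another type below have type $0$.

**Top pools.** There are two, $R'$ and $R''$, attached to $[n]$. Each has $M$ packets of dimension $0$, and every column is active with probability $\delta$. The target is $\mathcal T_z$.

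**Reset pools.** The pool $R_B$ has $M_B$ packets of dimension $1$. A column in $B$ is active with probability $\delta$ and otherwise has type $1$. The target is $\mathcal T_z(B)$.

**Descent pools.** Each stage $(B,m)$ has one descent pool for each $p\in\{1,\frac12,\frac14,\dots\}$ with $w:=pM_B\ge w_0$. We call $w$ its *weight*. It has $M_B$ packets of dimension $m$, and its target is the class of the stage. If $m=0$, every column is active with probability $p$.

If $m\ge1$, put $n_1=|B|$, $n_2=\dots=n_m=n$ and $V=\prod n_i\le D_B$. When $pV\ge1$, write $p=V^{-\theta}$ and set $p_0=1$, $p_i=n_i^{-\theta}$. Otherwise set $p_0=pV$, $p_i=1/n_i$. In both cases
$$
p_0p_1\cdots p_m=p,\qquad p_in_i\ge1,\qquad \prod_{i=1}^mp_in_i\le\max(1,w/L). \tag{5}
$$
A column in $B^+$ is active with probability $p_0$. A column in $B^-$ has type $1$ with probability $p_1/t$. For $2\le i\le m$, a column $a\le\max B^-$ has type $i$ with probability $p_i/t$.

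**Finishing pools.** Each stage $(B,m)$ with $m\ge1$ has one finishing pool, whose target is the class of the stage. It contains $w_0$ packets of dimension $m$ for each $m$-set $S$ with $\max S\in B^-$. In these packets the elements of $S$ have types $1,\dots,m$, and all of $B^+$ is active.

A pool attached to $B$ has at most $M_B$ packets. By (V), its vectors $Y_j$ are supported on a fixed set of $O(D_B)$ coordinates: those of $\mathcal T_z(B)$, or those of $\mathcal T_z$ if the dimension is $0$.

There are $O(\ell)$ pools for each $B$, and $\sum_BM_B=O(\ell M)$. So the pools contain at most $N_0=\lceil C\ell^2M\rceil$ rows. Fix any multiple $N$ of $t!$ in $[N_0,3N_0]$. Add *padding* packets of dimension $0$, with all types $0$, until there are exactly $N$ rows.

## 4. Choosing the signs

We process the columns $z=0,1,\dots,n-1$ in order. The procedure may *abort*, in which case all undecided signs stay $0$. Column $z$ is processed using only the data in columns at most $z$. Let $\mathcal F_z$ be generated by the data and random choices of the columns before $z$.

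For a pool $P$, let $Y_P$ be the matrix with columns $Y_j$, $j\in P$. Let $\widehat Y_P$ be its restriction to the target coordinates.

### 4.1 Tests

At the start of column $z$, abort unless the following hold for all pools used at $z$. The constants in (T3) and (T4) depend only on $t$ and come from the proof of Lemma 7.

- **(T1)** If $P$ is attached to $B$, then $\|Y_P\|^2\le\beta M_B$.
- **(T2)** For top and reset pools, $\widehat Y_P\widehat Y_P^\top\succeq\frac18\delta M_BI$.
- **(T3)** For a descent pool of weight $w$, we have $cwI\preceq\widehat Y_P\widehat Y_P^\top\preceq CwI$, and each column of $\widehat Y_P$ has squared norm at most $\ell^{2t}\max(1,w/L)$.
- **(T4)** For each $T$ in the target of a finishing pool and each ordering $\sigma$ of $T$, at least $2h$ of that pool's packets for $T\setminus z$ have pattern $\sigma$ on $T$. Here $h=\lfloor cw_0\rfloor$.
- **(T5)** Summing over all packets, $\|\sum_j\mathbb E[X_jX_j^\top\mid\mathcal F_z]\|\le\beta M$.

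### 4.2 Moves

A *move* with a pool $P$ has as input a vector $y$ on the target coordinates. Compute
$$
b=-\widehat Y_P^\top(\widehat Y_P\widehat Y_P^\top)^{-1}y,
$$
taking $b=0$ if the target is empty. Abort if some $|b_j|>1$. Otherwise choose the signs $s=(s_{j,z})_{j\in P}$ independently with means $b_j$. With $\xi=s-b$ we have
$$
y+\widehat Y_Ps=\widehat Y_P\xi. \tag{6}
$$

### 4.3 Processing a column

Below, $\Delta$ denotes the current vector $(\Delta_T)$, restricted to the relevant target. After the tests:

1. Move with $R'$ and input $\sum_{j\notin R'}X_j$.
2. Move with $R''$ and input $\Delta$. Then run stage $([n],0)$.
3. For each $B\ni z$, from largest to smallest, move with $R_B$ and input $\Delta$. If $z\in B^+$, follow this move by running stages $(B,1),\dots,(B,t-1)$ in order.

*Running a stage* means the following.

**(a) Descent.** Compute $\tau_T$ from Lemma 4 for each $T$ in the class. Move with the descent pools in decreasing order of weight, each time with input $\Delta-\tau$. Then abort if $|\Delta_T-\tau_T|>w_0$ for some $T$ in the class. If $m=0$, the stage ends here.

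**(b) Reservation.** For each $T$ in the class and each ordering $\sigma$, reserve the first $2h$ packets provided by (T4). Call them the *batch* $(T,\sigma)$. Give the other packets of the finishing pool independent uniform signs.

**(c) Finishing.** Abort if $|e_T(\sigma)|>h$ for some batch $(T,\sigma)$. Otherwise, independently for each batch, choose its signs uniformly subject to their sum being $-2e_T(\sigma)$.

Every pool used at $z$ receives its signs exactly once.

**Lemma 5.** *Step (c) is well defined. Once the stage containing $T$ has been completed, $e_T=0$ and $|\Delta_T|\le Cw_0$, and neither vector changes again.*

*Proof.* Let $z=\max T$. We first check that later pools cannot change $\Delta_T$. Later columns clearly do not affect it. If $T=\{z\}$, all later pools at column $z$ have positive dimension, so (V) applies.

Otherwise $T$ belongs to a stage $(B,m)$ with $m\ge1$. A pool of a later stage $(B,m')$ has no effect by (V), because $T\setminus z$ misses $B^+$ and has fewer than $m'$ elements. Every other later pool is attached to a subinterval of $B^+$. That subinterval contains all the pool's active and type $1$ columns, so (V) applies again.

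Every $S\subsetneq T$ belongs to an earlier column or an earlier stage. By induction $e_S=0$, so Lemma 4 applies throughout the stage of $T$. If $|T|=1$, then $e_T=0$ automatically.

Suppose $|T|\ge2$. By (V), the only packets of the finishing pool that affect $\Delta_T$ are those for $T\setminus z$. By (3) and (4), a sign $s$ in batch $(T,\sigma)$ adds $\frac12s\kappa_\sigma$ to $e_T$.

After (b), imagine giving each batch $h$ plus signs and $h$ minus signs, and deciding all other undecided signs arbitrarily. This leaves $e_T$ unchanged and produces an actual array. Since $|T|!$ divides $N$, the vector $e_T$ is integral. Thus (c) is possible. It subtracts $\sum_\sigma e_T(\sigma)\kappa_\sigma=e_T$, leaving zero.

Steps (b) and (c) change $\Delta_T$ by at most $Cw_0$. Hence
$$
|\Delta_T|\le|\tau_T|+Cw_0\le C\sum_{S\subsetneq T}|\Delta_S|+Cw_0 .
$$
Induction on $|T|\le t$ gives the bound. ∎

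## 5. The procedure succeeds

Divide the packets into three *groups*: $R'$, $R''$, and all the rest. For $G=R'$ or $R''$, let $\mathcal H_z^G$ be generated by $\mathcal F_z$ and all the data of $G$. For the third group, let $\mathcal H_z^G$ be generated by $\mathcal F_z$ and all the data of all packets.

The next lemma does not assume that the tests are likely to pass.

**Lemma 6.** *There is $K=\ell^C$, with $C$ independent of $\gamma$, such that for every group $G$ and column $z$, the sign vector $s=(s_{j,z})_{j\in G}$ satisfies*
$$
\mathbb E[ss^\top\mid\mathcal H_z^G]\preceq KI.
$$
*If $\gamma$ is large enough, the probability of passing the tests at column $z$ and then aborting within that column is $n^{-\omega(1)}$.*

*Proof.* For a random vector $Z$ put
$$
\|Z\|_*=\sup_{|\theta|=1}\|\langle\theta,Z\rangle\|_{L^r},
$$
with moments conditional on $\mathcal H_z^G$ for the group $G$ under discussion. Each vector below is taken to be zero if the procedure aborts before defining it. Multiplying by an indicator cannot increase $\|\cdot\|_*$, so we may use (T1)–(T5).

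**One move.** The matrix $\widehat Y_P$ is determined by the conditioning for its own group. Suppose the tests give $\mu I\preceq\widehat Y_P\widehat Y_P^\top\preceq\nu I$, and the columns of $\widehat Y_P$ have norm at most $\rho$. Given all data and all previous choices, the entries of $\xi$ are independent, centred and bounded by $2$. Hoeffding's inequality and the formula for $b$ give
$$
\|s\|_*\le C\ell+\frac{\|y\|_*}{\sqrt\mu},\qquad
\|b_j\|_{L^r}\le\frac{\rho\,\|y\|_*}{\mu},\qquad
\|\widehat Y_P\xi\|_*\le C\ell\sqrt\nu. \tag{7}
$$
The last estimate holds under each of the three conditionings, and **does not depend on the input**. If all $\|b_j\|_{L^r}\le\frac12$, the move aborts with probability at most $|P|2^{-r}=n^{-\omega(1)}$.

Consider a top pool, a reset pool, or the first descent pool of a stage. Here $\mu\gtrsim M_B$ and $\rho\lesssim\sqrt{D_B}$, so
$$
\|y\|_*\lesssim\sqrt{M_B}\quad\Longrightarrow\quad\|s\|_*\lesssim1\ \text{ and }\ \|b_j\|_{L^r}\lesssim L^{-1/2}. \tag{8}
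$$
The last bound is below $\frac12$ when $\gamma$ is large.

**The top pools.** Given $\mathcal H_z^{R'}$, the vectors $X_j$ with $j\notin R'$ are independent and centred, with the same laws as given $\mathcal F_z$. Also $|X_j|\le C\sqrt D$. By (T5) and Bernstein's inequality, the input to $R'$ has $\|y\|_*\lesssim\sqrt M$.

By (6), the input to $R''$ is $\sum_{j\in R'}X_j+Y_{R'}\xi$. Given $\mathcal H_z^{R''}$, the first term is bounded in the same way, and the second is bounded by (7) and (T1). So (8) applies to both top pools. From now on we use the conditioning of the third group.

**One stage.** Suppose that a stage attached to $B$ begins with $\|\Delta\|_*\lesssim\sqrt{M_B}$ on its class. We show that each of its pools has $\|s\|_*\lesssim1$, and that w.o.p. the stage does not abort.

Lemma 5 gives $|\tau|\le Cw_0\sqrt{D_B}\lesssim\sqrt{M_B}$, so (8) applies to the first descent move.

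For a later descent move of weight $w$, the input is the residual (6) of the preceding move, which had weight $2w$. By (T3) and (7), $\|y\|_*\le C\ell\sqrt w$. We may take $\mu=cw$ and $\rho^2=\ell^{2t}w/w_0$. Therefore
$$
\|s\|_*\le C\ell,\qquad\|b_j\|_{L^r}\le C\ell^{t+1}w_0^{-1/2}\le C/\ell .
$$
The last weight is less than $2w_0$, so the descent ends with $\|\Delta-\tau\|_*\le C\ell\sqrt{w_0}$.

For the finishing pool, $\widehat Y_P$ is block diagonal with norm at most $C\sqrt{w_0}$. The same bound on $\Delta-\tau$, with a larger constant, therefore holds after (b). By Lemma 4, the vector $e=(e_T)$ on the class then has $\|e\|_*\le C\ell\sqrt{w_0}$. Since $\ell\sqrt{w_0}=o(h)$, Markov's inequality for $r$th moments shows that the checks in (a) and (c) pass w.o.p.

In (c), each sign in batch $(T,\sigma)$ has conditional mean $-e_T(\sigma)/h$. The vector of means is the image of $e$ under a linear map of norm $\sqrt{2/h}$, and this map is determined by the data. The centred parts are conditionally independent between batches, and each has norm at most $2\sqrt{2h}$. Hoeffding's inequality gives $\|s\|_*\le C\ell\sqrt h\lesssim1$.

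**The whole column.** Call a move with $R''$ or $R_B$, together with the stages immediately following it, a *round*. Let $J$ be the target of its opening move and $B$ its interval. The classes of its stages lie in $J$. Immediately after the opening move, (6) and (7) give
$$
\|\Delta|_J\|_*\le C\ell\sqrt{\beta M_B}, \tag{9}
$$
regardless of the earlier rounds.

Each stage has $O(\ell)$ pools. By the preceding analysis and (T1), it changes $\Delta|_J$ by a vector of $\|\cdot\|_*$-norm $\lesssim\sqrt{M_B}$. A round has at most $t-1$ stages. Applying the analysis to them in turn gives $\|\Delta|_J\|_*\lesssim\sqrt{M_B}$ throughout the round.

The next round has its target inside $J$, and its interval $B'$ satisfies $M_{B'}\ge M_B/2$. So (8) applies to its opening move. Because each round restarts from (9), the powers of $\ell$ do not accumulate between rounds.

Finally, only $O(\ell^2)$ pools are used at $z$. The triangle inequality gives $\|s\|_*\lesssim1$ for each group. As $r\ge2$, this implies the second-moment bound. ∎

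**Lemma 7.** *If $\gamma$ is large enough, then w.o.p. (T1)–(T5) hold at every column.*

*Proof.* Take $\gamma$ large enough that $L\ge(K+\ell^2)/\delta^2$. This is possible because $K$ does not depend on $\gamma$. Fix $z$.

**(T1).** Let $P$ be attached to $B$. For $U\subseteq\{0,\dots,z-1\}$ with $|U|\le t-1$, let $Q_U$ have columns $(q_{j,T,U\cup z})_{T\in\mathcal T_z}$ for $j\in P$. Then $Y_P=\sum_UQ_U\Sigma_U$. Each row involves at most $2^t$ sets $U$, so Cauchy–Schwarz gives
$$
Y_P^\top Y_P\preceq2^t\sum_U\Sigma_UQ_U^\top Q_U\Sigma_U. \tag{10}
$$

Since (V) holds for all values of the signs, the columns of every $Q_U$ are supported on the same $O(D_B)$ coordinates. Hence $\sum_U|Q_{U,j}|^2\le CD_B$. The columns of $Q_U$ are independent, so (O) and (1) give, w.o.p.,
$$
\|Q_U\|^2\le C(M_B+\ell^2D_B)\le CM_B.
$$
Let $G$ be the group containing $P$, and condition on $\mathcal H_0^G$. This fixes all the $Q_U$, and Lemma 6 supplies the hypothesis of Lemma 3. Thus w.o.p.
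$$
\|Y_P\|^2\le C\ell^{2t-2}(M_B+KD_B)\le\beta M_B.
$$

**(T2).** In a top or reset pool, if $U\ne\emptyset$ then all of $U\cup z$ is active with probability at most $\delta^2$. Repeating the last argument without the term $U=\emptyset$ gives, w.o.p.,
$$
\|Y_P-Q_\emptyset\|^2\le C\ell^{2t-2}\big(\delta^2M_B+(K+\ell^2)D_B\big)\le C\ell^{-2}\delta M_B .
$$

For $T$ in the target, $z$ is the only active column of $T$ with probability at least $\delta/2$. On that event, (4) shows that $\sum_\eta\alpha_\eta^2$ equals $\frac12$ for a top pool and $1$ for a reset pool. By (O), on the target each column of $Q_\emptyset$ has second-moment matrix between $\frac14\delta I$ and $C\delta I$.

Apply (1) with $R=CD_B$ and $\mu=C\delta M_B$. The deviation is $o(\delta M_B)$, because $\delta L/\ell^2\to\infty$. So w.o.p. $Q_\emptyset Q_\emptyset^\top\succeq\frac15\delta M_BI$ on the target. Together with the bound on $Y_P-Q_\emptyset$, this proves (T2).

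**(T3).** Let $m\ge1$ and let $T$ be in the class. No column of $T\setminus z$ is active, so $\widehat Y_P$ depends only on the data and has independent columns.

The block $Y_{j,T}$ vanishes unless $z$ is active and the types on $T\setminus z$ are exactly $1,\dots,m$. By (5), this event has probability between $cp$ and $Cp$; for the lower bound, assign type $1$ to $\max(T\setminus z)$. On this event $\sum_\eta\alpha_\eta^2=2^{m-1}$. So each column of $\widehat Y_P$ has second-moment matrix between $cpI$ and $CpI$.

By Chernoff's bound, w.o.p. every packet has at most $\ell^2p_in_i$ columns of type $i$, for each $i\ge1$. By (5), it then has at most $\ell^{2m}\max(1,w/L)$ nonzero blocks in the class. This proves the bound on column norms.

Replace by zero any column violating that bound. This changes the expected Gram matrix by $n^{-\omega(1)}$ in norm. Apply (1) with
$$
\mu=Cw,\qquad R=\ell^{2t}\max(1,w/L)\le w\ell^{-4}.
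$$
The deviation is $O(w/\ell)$, which proves (T3). For $m=0$ there is a single block, present with probability $p$, and the same argument applies.

**(T4).** Each pattern has probability $4^{-|T|}(|T|!)^{-2}$, independently in each of the $w_0$ packets. Apply Chernoff's bound.

**(T5).** For each group $G$, the matrix with columns $X_j$, $j\in G$, equals $\sum_UQ_U\Sigma_U$, where $Q_U$ now has columns $(q_{j,T,U})_{T\in\mathcal T_z}$. There are $O(\ell^2M)$ packets, so (O) and (1) give $\|Q_U\|^2\le C\ell^2M$ w.o.p. Also $\sum_U|Q_{U,j}|^2\le CD$.

Apply Lemma 3 and the analogue of (10) to each of the three groups. This gives, w.o.p.,
$$
\Big\|\sum_jX_jX_j^\top\Big\|\le C\ell^{2t-2}(\ell^2M+KD)\le C\ell^{2t}M.
$$
The left side is always at most $n^C$. By Markov's inequality, w.o.p. its conditional expectation given $\mathcal F_z$ is at most $C\ell^{2t}M+1\le\beta M$. This implies (T5). ∎

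**Proof of Theorem 1.** By Lemmas 6 and 7, w.o.p. the procedure never aborts. Every active entry then has a sign in $\{\pm1\}$, and the entries of each row are almost surely distinct. By Lemma 5, the rows give a $\mathrm{PSCA}(n,t,N/t!)$.

Put $\lambda_0=\lceil N_0/t!\rceil=O(n^{t-1}\ell^{\gamma+2})$. The permitted values of $N$ give every multiplicity in $[\lambda_0,2\lambda_0]$. Multiset unions give every multiplicity at least $\lambda_0$.

For general $v$, take the least sufficiently large power of two $n\ge v$ and delete $n-v$ symbols. Since $\ln v\ge\ln3>1$, constant factors can be absorbed into $C_t$. ∎

## 6. Proof of Theorem 2

### Strength three

For every prime power $q\ge3$,
$$
g(q^2,3)\le2(q+1)g(q,3). \tag{11}
$$
This is Yuster's construction [12], stated there for powers of $3$. We recall the proof, which works for any $q$.

Let $X$ be a PSCA of strength $3$ on $q$ symbols. In the affine plane of order $q$, label the lines of each parallel class, and the points of each line, by these symbols. For each class and each $\pi\in X$, form two permutations of the plane. Both list the lines in the order $\pi$. One orders every line by $\pi$, and the other orders every line by the reverse of $\pi$.

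A class contributes uniformly to the orders of a triple if the triple meets one or three of its lines. This settles collinear triples. A noncollinear triple has three other classes, one for each of its pairs. Each such class contributes $|X|/2$ to each of the four orders in which that pair is adjacent. Every order has two adjacent pairs, so the total is uniform. This proves (11).

The values $g(4,3)=1$ [8], $g(5,3)=2$ [12] and $g(7,3)=2$ [4, 9] now give the first three rows of the table.

Put $\phi(v)=g(v,3)/(v\ln v)$. For large $v$, the prime number theorem with its classical error term gives a prime $q\in[\sqrt v,(1+1/\ln v)\sqrt v]$. By (11),
$$
\phi(v)\le(1+C/\ln v)\,\phi(q),\qquad\ln q\le\tfrac23\ln v .
$$
Iterate until the argument falls below a fixed constant. The terms $1/\ln v$ grow geometrically and have bounded sum. Hence $\phi$ is bounded.

### Strength four

A complete flag $0=V_0<V_1<\dots<V_d=\mathbb F_2^d$ gives a binary tree of cosets with $2^d-1$ internal nodes. Ordering the two children of every node orders $\mathbb F_2^d$.

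With a uniform flag and independent fair choices at the nodes, the resulting random order is invariant under the affine group. A $4$-set is affinely independent or is a plane. In either case each of its permutations extends to an affine automorphism. Thus every $4$-set is ordered uniformly. We reduce the sample space in two ways.

First, for a given flag the order of four points depends on only three nodes. So $3$-wise independent choices suffice. Label the nodes by distinct vectors of $\mathbb F_2^d$ and evaluate the $2^{d+1}$ affine functions at the labels.

Second, fix $V_2$ and a $4$-set. If some coset of $V_2$ contains at least three of the points, the law of their order does not depend on the flag above $V_2$. Otherwise, it does not depend on $V_1$. So we may use any coupling of $V_1$ with the flag in $\mathbb F_2^d/V_2$ that has uniform marginals.

For $d=4$ and $d=5$, there are respectively $3$ and $21$ flags in the quotient. Assign each of the three choices of $V_1$ to one third of them. There are respectively $35$ and $155$ choices of $V_2$. Therefore
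$$
g(16,4)\le\frac{35\cdot3\cdot32}{24}=140,\qquad g(32,4)\le\frac{155\cdot21\cdot64}{24}=8680 .
$$

### Strength five

The $5$-transitive group $M_{24}$ permutes the $1771$ sextets, each of which partitions $24$ points into six tetrads [2]. Choose a uniform sextet. Order its tetrads uniformly, and independently order each tetrad uniformly. This distribution is $M_{24}$-invariant, so it orders every $5$-set uniformly.

The order of the tetrads may instead be taken from a $\mathrm{PSCA}(6,5,1)$, which exists by [8] and has $120$ rows.

Identify each tetrad with $\mathbb F_2^2$ and order it by a tree as above, using one of the three flags for all six tetrads. The flag matters only in a tetrad containing at least three of the five points, and there is at most one such tetrad.

Five points meet at least two tetrads, so their order involves at most three of the $18$ nodes inside the tetrads. The $40$ rows of $\pm H$, where $H$ is a Hadamard matrix of order $20$, supply $3$-wise independent signs for these nodes. Hence
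$$
g(24,5)\le\frac{1771\cdot120\cdot3\cdot40}{120}=212\,520 .
$$
This completes the proof of Theorem 2. ∎
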